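\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ph}{{\varphi}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\up}{{\mathrm{UP}}}
\newcommand{\tb}{{\mathrm{TB}}}
\newcommand{\hb}{{\mathrm{HB}}}
\newcommand{\bd}{{\partial}}

\title[Every 2-link lies in the universal polyhedron]
{A short proof that every 2-link lies in\\
 the universal polyhedron of Kearton and Kurlin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kearton and Kurlin proved that every closed surface in 4-space can be
isotoped into one fixed 3-dimensional polyhedron, the hexabasic book
times a segment. We give a short proof that uses no moves on 3-page
embeddings. A hyperplane section of the polyhedron receives all the
maxima at once, and a single 3-page embedding of a link with bands
places the minima and saddles. The proof also shows that the hexabasic
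book can be replaced by the cone over the complete graph $K_4$.
\end{abstract}

\maketitle

%===================================================

\section{Introduction}

\subsection{Brief summary}
\noindent
\smallskip

Every classical link can be isotoped into a book with three pages
\cite{Dyn}. Kearton and Kurlin \cite[Theorem~1.3]{KK} found a polyhedron
$\up$ that plays the same role for surfaces in $\R^4$. Their proof treats
a surface as a movie of links and has to keep the whole movie inside a
2-dimensional complex. We slice $\up$ in a different direction. Then one
slice is a full cube, and only one link with bands has to be put into a
book.
\medskip

\subsection{The universal polyhedron in coordinates}
\noindent
\smallskip

We write points of $\R^4=\R^3\times\R$ as $(x,y,z,t)$ and call $t$ the
\emph{level}.
\medskip

\noindent
{\bf Definition 1.1.}
Let $T=\{z=0\}\cup\{z=y\geq0\}$ be a union of three rays in the
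$(y,z)$-plane. The \emph{3-page book} is $\tb=\R\times T\subset\R^3$, and
its \emph{binding} is the $x$-axis. The \emph{hexabasic book} $\hb$ is
the part of
$$(T\times\R)\cup(\R^2\times\{0\})$$
lying in the cube $[-1,1]^3$ of $(y,z,t)$-space. The \emph{universal
polyhedron} is $\up=[-1,1]\times\hb$, where the segment has coordinate $x$.
\medskip

The set $\hb$ is the cone over a graph on the boundary of the cube. This
graph consists of three meridians and the equator, so it is the circled
theta graph of \cite[Definition~1.1]{KK}. The angles between the rays of
$T$ are immaterial, as a piecewise linear (PL) homeomorphism of the plane
changes them at will. Regrouping the factors gives the formula behind our
proof:
$$\up=\Big((\tb\times\R)\cup(\R^3\times\{0\})\Big)\cap[-1,1]^4.
\eqno(1)$$

\noindent
{\bf Definition 1.2.}
By a \emph{2-link} we mean a closed locally flat PL surface in $\R^4$.
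Neither connectedness nor orientability is assumed. All maps and subsets
are PL, and all isotopies are ambient.
\medskip

Smooth 2-links are included in the usual way: a triangulation carries a
smooth surface to a locally flat PL one by a small piecewise smooth
isotopy. The resulting surface in $\up$ has corners, as do those
constructed in \cite{KK}. The Appendix shows that corners are unavoidable.
\medskip

\subsection{Main result}
\noindent
\smallskip

\noindent
{\bf Theorem 1.3.}
Every 2-link can be isotoped into $\up$, and even into the smaller
polyhedron $\up_-=\up\cap\{t\leq0\}$.
\medskip

The equator and the southern halves of the three meridians form the
complete graph $K_4$. So $\up_-$ is a segment times the cone over $K_4$.
\smallskip

The proof in \cite{KK} uses the segment factor of $\up$ as time. The
critical cross-sections are moved into $\tb$. The isotopies between them
are then broken into elementary moves by the completeness theorem for
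3-page embeddings \cite{Dyn,Kur}, and each move is realised in $\hb$.
\smallskip

Here the segment factor runs along the binding, and neither the
completeness theorem nor the list of moves is needed. We flatten all
maxima into the hyperplane $t=0$, where (1) imposes no condition. The
saddles become bands attached to an unlink. We move the unlink and the
bands into $\tb$ while hardly changing $x$, so the components of the
unlink stay in disjoint slabs. The minima can then be replaced by cones
with vertices under the binding.
\smallskip

Apart from elementary PL topology, we quote two classical facts. One is
the PL form of Morse position, which is also the starting point of
\cite{KK}. The other says that a surface can be pushed across a 3-ball.
Proposition~2.5 is the weak form of the normal form theorem of Kawauchi,
Shibuya and Suzuki \cite{KSS}, see also Kamada \cite{Kam}; we include the
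standard proof. Lifting overpasses into a third page is the construction
of Dynnikov \cite{Dyn}, which was extended to singular links in \cite{KV}
and used in \cite{KK}. Blackboard framings and coning off unknots are
standard. What we add is the use of (1), and the control on $x$ that
makes these tools sufficient. The semigroup encoding of 2-links, a
separate result of \cite{KK}, is not discussed.
\medskip

\noindent
\emph{Outline.}
Section~2 arranges a 2-link in three layers. Section~3 moves these layers
into $\up_-$.

%===================================================

\section{Representing 2-links by three layers of disks}

\subsection{Stacks of handles in 4-space}
\noindent
\smallskip

\noindent
{\bf Definition 2.1.}
Let $L\subset\R^3$ be a link, possibly empty. A disk $H\subset\R^3$ is a
\emph{handle on $L$} of \emph{index} $0$, $1$ or $2$ if $H\cap L$ is,
respectively, empty, a pair of disjoint arcs of $\bd H$, or all of
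$\bd H$. A handle of index~1 is a \emph{band}. Its \emph{core} is its
middle line, joining the two arcs. A \emph{layer} on $L$ is a finite
union $A$ of disjoint handles on $L$. It transforms $L$ into a new link
$L'$, the closure of the symmetric difference of $L$ and $\bd A$. A handle
of $A$ that has index $k$ on $L$ has index $2-k$ on $L'$.
\smallskip

Suppose that $A_j$ transforms $L_{j-1}$ into $L_j$ for $j=1,\dots,n$, and
that $L_0=L_n=\emptyset$. Choose levels $t_1<\dots<t_n$. The \emph{stack}
of these layers is the closed surface
$$[A_1,\dots,A_n]=\bigcup_{j=1}^{n}A_j\times\{t_j\}\;\cup\;
\bigcup_{j=1}^{n-1}L_j\times[t_j,t_{j+1}].$$

Its isotopy class does not depend on the levels. It is locally flat,
because near any point it lies in the product of a disk in $\R^3$ and the
$t$-axis. Here are the two quoted facts.
\medskip

\noindent
{\bf Claim 2.2} (critical levels, \cite[Theorem~1]{KL}).
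Every 2-link is isotopic to a stack in which each layer is a single
handle.
\qed
\medskip

\noindent
{\bf Claim 2.3} (cellular move, \cite[Proposition~4.15]{RS}).
Suppose that a 3-ball $C\subset\R^4$ meets 2-links $S$ and $S'$ in
complementary disks of $\bd C$, and that $S-C=S'-C$. Then $S$ and $S'$
are isotopic.
\qed
\medskip

\subsection{Any stack can be sorted by index}
\noindent
\smallskip

\noindent
{\bf Lemma 2.4.}
The following operations preserve the isotopy class of a stack:
\smallskip

\noindent
(i) applying an orientation preserving homeomorphism of $\R^3$ to all
layers;
\smallskip

\noindent
(ii) applying $\ph_1$ to $A_{j+1},\dots,A_n$ only, where $\ph_u$,
$u\in[0,1]$, is an isotopy of $\R^3$ with $\ph_0=\id$ and
$\ph_u(L_j)=L_j$ for all $u$;
\smallskip

\noindent
(iii) merging or interchanging $A_j$ and $A_{j+1}$, if they are disjoint
in $\R^3$.
\medskip

\noindent
\emph{Proof.}
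(i) Such a homeomorphism is isotopic to the identity.
\smallskip

\noindent
(ii) Take $t_j=0$ and $t_{j+1}=1$. At time $u$, apply $\ph_{\min(u,t)}$
in each level $t\geq0$ and the identity in each level $t\leq 0$.
\smallskip

\noindent
(iii) For a handle $H$ of $A_{j+1}$, the cellular move across
$H\times[t_j,t_{j+1}]$ transfers $H$ to the layer $A_j$. Doing this for
every $H$ merges the layers. The interchanged layers merge to the same
stack.
\qed
\medskip

\noindent
{\bf Proposition 2.5} (cf.\ \cite{KSS,Kam}).
Every 2-link is isotopic to a stack $[D,B,E]$ whose layers consist of
handles of index $0$, $1$ and $2$, respectively.
\medskip

\noindent
\emph{Proof.}
Start with the stack of Claim~2.2. Suppose that all handles of $A_j$ have
index $k$ and all handles of $A_{j+1}$ have index $k'\leq k$. Both are
layers on $L_j$, where their indices are $2-k$ and $k'$. The sum of these
is at most 2, so there are two cases.

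If one of the layers has index 0 on $L_j$, shrink its disks in the
complement of $L_j$ and move them off the other layer. Otherwise both
layers consist of bands. Slide their ends along $L_j$ and perturb them to
make all cores disjoint, and then narrow the bands towards their cores.

In either case we get isotopies $\alpha_u,\beta_u$ of $\R^3$ preserving
$L_j$ such that $\alpha_1(A_j)\cap\beta_1(A_{j+1})=\emptyset$.
Lemma~2.4(ii) with $\ph_u=\alpha_u^{-1}\beta_u$ makes the two layers
disjoint, so they can be interchanged or merged. Sort the layers by
interchanging neighbours, and then merge those of equal index.
\qed

%===================================================

\section{Three-page embeddings of links with bands}

\subsection{The bands can enter the book while the minima stay apart}
\noindent
\smallskip

Let $\pi(x,y,z)=(x,y)$. The words \emph{vertical}, \emph{height} and
\emph{above} refer to the coordinate $z$. The first lemma is the familiar
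fact that heights over a diagram matter only through their order.
\medskip

\noindent
{\bf Lemma 3.1.}
Let $P\subset\R^3$ be a compact polyhedron. Let $g:P\to\R$ satisfy
$g(p)>g(q)$ whenever $p$ is directly above $q$. Then
$p\mapsto(\pi(p),g(p))$ extends to a homeomorphism of $\R^3$ that maps
each vertical line increasingly onto itself.
\medskip

\noindent
\emph{Proof.}
Take a cube $Q=[-M,M]^3$ with $P$ in its interior and $|g|<M$.
Triangulate $Q$ so that $P$ is a subcomplex, $g$ is linear on the
simplices of $P$, and $\pi|_Q$ is simplicial. Give the vertices new
heights, using $g$ on $P$ and the old heights on $\bd Q$, and keeping
their strict order on every vertical line. Extend linearly over the
simplices and by the identity outside $Q$. Since $\pi$ is simplicial, a
simplex containing a vertical segment has a vertical edge. So the new
height increases strictly along every vertical line.
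\qed
\medskip

\noindent
{\bf Proposition 3.2.}
The stack $[D,B,E]$ of Proposition~2.5 can be chosen so that
\smallskip

\noindent
(i) the disks $D_1,\dots,D_m$ of $D$ lie in the open slabs
$W_i=\{i<x<i+1\}$, respectively;
\smallskip

\noindent
(ii) the link $L=\bd D$ and the bands $B$ lie in $\tb$.
\medskip

The disks $D_i$ need not lie in $\tb$, and the bands may pass through them.
\medskip

\noindent
\emph{Proof.}
By Lemma~2.4(i) we may move all three layers together. By Lemma~2.4(ii)
we may also narrow the bands towards their cores without changing $D$. We
never need to keep track of $E$. Let $G$ be the graph formed by $L$ and
the cores.
\smallskip

\noindent
\emph{Step 1: separate the disks.}
The disks $D_i$ are disjoint, so we can shrink them and move each into its
slab. This gives (i). The homeomorphisms of Step~2 are arbitrarily small,
and those of Steps~3 and~4 preserve $x$. So (i) will remain true.
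\smallskip

\noindent
\emph{Step 2: draw a diagram with flat bands.}
After a perturbation, $\pi$ is locally injective on each core. The core is
then the middle line of a narrow strip on which $\pi$ is locally injective
(the blackboard framing). In each cross-section of a thin tube about the
core, the band and the strip are two diameters. Turn the cross-sections to
carry the band to the strip, and damp the turning to the identity within a
slightly thicker and longer tube. There is no obstruction, because the
core is an arc and its end sections are free to turn. Any twisting of the
band passes into small curls of $L$. If the tube is thin, all points move
arbitrarily little.

Now $\pi|_{L\cup B}$ is locally injective at every point of every core.
This survives a small perturbation of the vertices of a triangulation. So
we may also assume that $\pi|_G$ is a regular diagram: it is injective
except for finitely many transversal crossings, each interior to two
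straight edges. We may assume too that the crossings have distinct
$x$-coordinates and that $x$ is not constant on any edge.
\smallskip

\noindent
\emph{Step 3: cut off the overpasses by the binding.}
Label each crossing by its $x$-coordinate $c$. Its upper edge projects
into a line $y=\ell_c(x)$. Choose $\ep>0$ so that the intervals
$|x-c|\leq2\ep$ are disjoint and each is interior to the $x$-range of its
upper edge. Take a PL function $f:\R\to\R$ with
$$f(x)=\ell_c(x)+|x-c|-\ep\qquad\mbox{for }|x-c|\leq2\ep,$$
and apply the shear $(x,y,z)\mapsto(x,y-f(x),z)$. Over the interval
$|x-c|\leq 2\ep$, the upper edge now satisfies $y=\ep-|x-c|$. Hence its
subarc $J_c$ given by $|x-c|\leq\ep$ is a whole component of
$G\cap\{y\geq0\}$.

Let $J$ be the union of the arcs $J_c$, and let $J'$ be the union of the
other components of $G\cap\{y\geq0\}$. Every crossing has $y=\ep>0$. Its
upper point is in $J$ and its lower point is in $J'$.
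\smallskip

\noindent
\emph{Step 4: lift the overpasses.}
Choose disjoint open neighbourhoods $U\supset J$ and $U'\supset J'$ in
$\R^3$. If the bands are narrow enough, then $P=L\cup B$ has two
properties:
\smallskip

\noindent
(a) $P\cap\{y\geq0\}\subset U\cup U'$;
\smallskip

\noindent
(b) if $p,q\in P$ and $p$ is directly above $q$, then $p\in U$,
$q\in U'$ and $y(p)>0$.
\smallskip

Both follow by compactness, since $P$ decreases to $G$ as the bands are
narrowed. For (b), a sequence of offending pairs would accumulate at a
pair of points of $G$ with the same projection. These two points are
distinct by the local injectivity in Step~2. So they are the upper and
lower points of a crossing, and the open conditions in (b) hold near them,
a contradiction.

Put $g=y$ on $P\cap U\cap\{y\geq0\}$ and $g=0$ on the rest of $P$. By (a),
the function $g$ is continuous and PL. By (b), we have $g(p)>0=g(q)$
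whenever $p$ is directly above $q$. Lemma~3.1 now moves $P$ into
$\{z=0\}\cup\{z=y\geq0\}=\tb$, which gives (ii).
\qed
\medskip

\subsection{The three layers fit into the universal polyhedron}
\noindent
\smallskip

\noindent
\emph{Proof of Theorem 1.3.}
Represent the 2-link by the stack $S=[D,B,E]$ of Proposition~3.2, with
its layers at the levels $-2,-1,0$. Let $v_i=(i+\frac12,0,0,-3)$, and let
$C_i$ be the cone with vertex $v_i$ and base $D_i\times\{-2\}$. The
3-balls $C_i$ lie in the disjoint convex sets $W_i\times\R$, and each
meets $S$ exactly in its base.

Replace each base by the cone $\Delta_i$ with vertex $v_i$ over
$\bd D_i\times\{-2\}$. The surface stays locally flat: near $v_i$ it is
the cone on an unknot, and near the rest of $\Delta_i$ it is the trace of
an isotopy of a link. By Claim~2.3, the 2-link $S$ is isotopic to
$$\bigcup_i\Delta_i\;\cup\;(\bd D\times[-2,-1])\;\cup\;(B\times\{-1\})
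\;\cup\;(\bd E\times[-1,0])\;\cup\;(E\times\{0\}).$$

For each page $\Pi$ of $\tb$, the set $\Pi\times(-\infty,0]$ is convex and
contains $v_i$. Since $\bd D_i\subset\tb$, the cones $\Delta_i$ lie in
$\tb\times(-\infty,0]$. So do the next three pieces, because
$\bd E\subset\bd D\cup B\subset\tb$. The last piece lies in
$\R^3\times\{0\}$. A homothety centred at the origin preserves both of
these sets and shrinks the surface into $[-1,1]^4$. By (1), the surface
then lies in $\up_-$.
\qed

%===================================================

\section*{Appendix: corners cannot be avoided}

The following remark is not used in the proof. It explains why
Theorem~1.3 has to be read for PL or piecewise smooth surfaces.
\medskip

\noindent
{\bf Claim A.1.}
The polyhedron $\up$ contains no smoothly embedded projective plane.
\medskip

\noindent
\emph{Proof.}
A smooth surface $S\subset\up$ is covered by its three closed subsets
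$t=0$, $z=0$ and $z=y$, so the union of their interiors is dense in $S$.
By continuity, each tangent plane of $S$ is parallel to one of these three
hyperplanes. Hence the vector $(0,0,1,1)$ is nowhere tangent to $S$, and
the normal Euler number of $S$ vanishes. For a projective plane in $\R^4$
this number is $\pm2$, see \cite{Mas}.
\qed

%===================================================

\begin{thebibliography}{99}

\bibitem{Dyn}
\emph{I.~A.~Dynnikov},
Three-page approach to knot theory. Encoding and local moves,
Funct. Anal. Appl. {\bf 33} (1999), no.~4, 260--269.

\bibitem{Kam}
\emph{S.~Kamada},
Non-orientable surfaces in 4-space,
Osaka J. Math. {\bf 26} (1989), 367--385.

\bibitem{KSS}
\emph{A.~Kawauchi, T.~Shibuya, S.~Suzuki},
Descriptions on surfaces in four-space, I. Normal forms,
Math. Sem. Notes Kobe Univ. {\bf 10} (1982), 75--125.

\bibitem{KK}
\emph{C.~Kearton, V.~Kurlin},
All 2-dimensional links in 4-space live inside a universal 3-dimensional
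polyhedron, Algebr. Geom. Topol. {\bf 8} (2008), 1223--1247;
arXiv:0801.3647.

\bibitem{KL}
\emph{C.~Kearton, W.~B.~R.~Lickorish},
Piecewise linear critical levels and collapsing,
Trans. Amer. Math. Soc. {\bf 170} (1972), 415--424.

\bibitem{Kur}
\emph{V.~Kurlin},
Three-page encoding and complexity theory for spatial graphs,
J. Knot Theory Ramifications {\bf 16} (2007), no.~1, 59--102.

\bibitem{KV}
\emph{V.~Kurlin, V.~Vershinin},
Three-page embeddings of singular knots,
Funct. Anal. Appl. {\bf 38} (2004), no.~1, 14--27.

\bibitem{Mas}
\emph{W.~S.~Massey},
Proof of a conjecture of Whitney,
Pacific J. Math. {\bf 31} (1969), 143--156.

\bibitem{RS}
\emph{C.~P.~Rourke, B.~J.~Sanderson},
Introduction to Piecewise-Linear Topology,
Springer, 1972.

\end{thebibliography}
\end{document}
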